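\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\def\p{\partial}
\def\Z{\mathbb Z}
\def\R{\mathbb R}

\begin{document}

\title{Fibered knot manifolds with small cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct pseudo-Anosov maps, in every genus, such that no cyclic cover of the mapping torus contains a closed essential surface other than a fiber. This answers a question of Agol. It also shows that the theorem of Freedman and Freedman on cyclic covers of non-fibered knot manifolds fails completely for fibered ones, however large the genus. For an interval of slopes, all cyclic covers of the Dehn fillings of these knot manifolds, branched or not, are non-Haken. Finally, we give hyperbolic knots in $S^3$ whose $n$-fold cyclic cover is large if and only if $3$ divides $n$.
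\end{abstract}

\section{Introduction}

This paper treats the case left open by the cyclic-cover approach to the virtual Haken problem. In that approach one finds a closed essential surface in a cyclic cover of a knot manifold, and then shows that the surface survives Dehn filling.

Here a \textit{knot manifold} is a compact, connected, orientable 3-manifold bounded by one torus. A 3-manifold is \textit{large} if it contains a closed essential surface, and \textit{small} otherwise.

For non-fibered knot manifolds the approach works. All but finitely many cyclic covers are large, by Freedman and Freedman (\cite{FF}). Cooper and Long (\cite{CL}) bounded the exceptional degrees and treated Dehn filling. Masters, Menasco and Zhang (\cite{MMZ}) used Heegaard splittings to compute explicit bounds in tunnel number one. Fibered manifolds are excluded from all of these results. They do have large finite covers, and their hyperbolic fillings are virtually Haken (\cite{A2}), but this says nothing about cyclic covers.

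When the fiber is a once-punctured torus, or a four-punctured sphere, hyperbolic bundles are small, and hence so are their cyclic covers (\cite{FH}, \cite{CJR}). The proofs depend on the Farey graph. One might expect that with any more complicated fiber, a long enough cyclic cover has room for an essential surface. We shall show that this is false for every fiber.

The closest earlier work is by Agol (\cite{A}), who built small bundles with planar fiber by twisting along the curves of a path of pants decompositions; see also Worden (\cite{Wo}). Agol asked whether there are bundles of arbitrarily high fiber genus in which the fiber is the only closed connected incompressible surface. We know of no earlier answer. We use his construction, with two new ingredients. The first is a supply of suitable paths in every genus. The second replaces Hatcher's theorem on boundary slopes (\cite{H}), whose exceptional set changes from cover to cover, by an inequality that holds in all cyclic covers with one constant.

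Our examples with all cyclic covers small are not presented as knots in $S^3$. In $S^3$ we obtain hyperbolic knots of genus two for which exactly the covers of degree prime to $3$ are small. We do not know whether a knot in $S^3$ of genus at least two can have only small cyclic covers.

\section{Definitions, notation, and statement of results}\label{defs}

Surfaces and 3-manifolds are compact and oriented, except for infinite covers. An \textit{essential surface} is a closed, connected, embedded, $\pi_1$-injective surface of positive genus which is not parallel to a boundary component.

Throughout, $S$ is a connected surface of genus $g$ with $b$ boundary components, with $\chi(S)<0$ and complexity $\xi(S)=3g-3+b\geq 1$. Curves in $S$ are considered up to isotopy, and $T_\beta$ is the Dehn twist about $\beta$.

Let $\beta$ be a curve of a pants decomposition. Cutting $S$ along the other curves leaves a one-holed torus or a four-holed sphere $W$ containing $\beta$. An \textit{elementary move} with \textit{support} $W$ replaces $\beta$ by a curve $\beta'\subset W$ which meets $\beta$ once in the first case and twice in the second. A \textit{path} is a sequence of pants decompositions, each obtained from the last by an elementary move. Any two pants decompositions are joined by a path (\cite{HLS}).

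\begin{dfn}\label{rigid}
If $\xi(S)=1$, a path $P_0,\dots,P_m$ is \textit{rigid} when $m\geq 1$. If $\xi(S)\geq 2$, it is \textit{rigid} when there are indices $h\leq i<k$ with the following properties.

1. The move from $P_i$ to $P_{i+1}$, replacing $\beta$ by $\beta'$, has support $W$, where $S=Z\cup_\gamma W$ for a subsurface $Z$ and a single curve $\gamma$. Let $Y,Y'\subset W$ be the pairs of pants of $P_i,P_{i+1}$ adjacent to $\gamma$.

2. The decompositions $P_h,\dots,P_i$ all contain $\beta$, and they induce a rigid path in $R=Z\cup_\gamma Y$.

3. The decompositions $P_{i+1},\dots,P_k$ all contain $\beta'$, and they induce a rigid path in $R'=Z\cup_\gamma Y'$.
\end{dfn}

The recursion makes sense because $\xi(R)=\xi(R')=\xi(S)-1$. A path with a rigid subpath is rigid.

Let $\psi$ be a mapping class of $S$. A \textit{periodic path} for $\psi$ is a path $(P_i)_{i\in\Z}$ such that $P_{i+m}=\psi(P_i)$ for some fixed $m\geq 1$, and such that every curve of every $P_i$ is replaced at some later move. We call it rigid if $P_0,\dots,P_m$ is rigid.

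\begin{lem}\label{exist}
Every mapping class $\psi$ of $S$ has a rigid periodic path.
\end{lem}

\begin{proof}
We first find a finite rigid path, by induction on $\xi(S)$. Suppose $\xi(S)\geq 2$. If $g>0$, let $W\subset S$ be a one-holed torus. If $g=0$, let $W$ be a four-holed sphere containing three components of $\p S$. Choose an elementary move from $P$ to $P'$ with support $W$, and define $R$ and $R'$ as above. By induction, $R$ and $R'$ have rigid paths. Prolong the first so that it ends at the decomposition induced by $P$, and the second so that it begins at the one induced by $P'$. Concatenating gives a rigid path in $S$.

Let $P_0$ be its first term. Prolong the path through a decomposition having no curve in common with $P_0$, and then to $\psi(P_0)$. Now extend it periodically.
\end{proof}

Given a periodic path, let $\beta_i$ be the curve removed in passing from $P_i$ to $P_{i+1}$. For integers $N_0,\dots,N_{m-1}$, set
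\[
\phi=T_{\beta_0}^{N_0}\,T_{\beta_1}^{N_1}\cdots T_{\beta_{m-1}}^{N_{m-1}}\,\psi .
\]
Let $M$ be the mapping torus of $\phi$. Its $n$-fold cyclic cover $M_n$ is the mapping torus of $\phi^n$. We prove:

\begin{thm}\label{cyclic}
For each rigid periodic path there is a constant $C$ with the following property. If $N_i>C$ for all $i$, then $\phi$ is pseudo-Anosov, and for every $n\geq 1$:\\
(a) if $\p S\neq\emptyset$, then $M_n$ is small;\\
(b) if $\p S=\emptyset$, then every essential surface in $M_n$ is isotopic to the fiber.
\end{thm}

\begin{cor}\label{genus}
For each $g\geq 1$ there are infinitely many hyperbolic knot manifolds with $b_1=1$ and fiber of genus $g$, all of whose cyclic covers are small. For each $g\geq 2$ there are infinitely many closed hyperbolic bundles with fiber of genus $g$, in all of whose cyclic covers the fiber is the only essential surface.
\end{cor}

Suppose that $\p S$ is connected, and let $\alpha$ be a slope on $\p M$. We write $M(\alpha)$ for the Dehn filling of $M$ along $\alpha$, and $M_n(\alpha)$ for the filling of $M_n$ along the lifted slope. Thus $M_n(\alpha)$ is an $n$-fold cyclic cover of $M(\alpha)$, possibly branched along the core of the filling. A group has \textit{property FA} if each of its actions on a tree has a fixed point.

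\begin{thm}\label{surgery}
Let $M$ be as in Theorem \ref{cyclic}, with $\p S$ connected. There is an open interval of slopes, having the slope of $\p S$ as an endpoint, such that $\pi_1M_n(\alpha)$ has property FA for every $\alpha$ in the interval and every $n\geq 1$. In particular, none of these manifolds is Haken.
\end{thm}

In Section \ref{knots} we define fibered knots $K_N\subset S^3$ of genus two, by twisting the square knot $N$ times along an unknotted curve in its fiber.

\begin{thm}\label{sphere}
If $|N|$ is large enough, then $K_N$ is hyperbolic, and the $n$-fold cyclic cover of its exterior is large if and only if $3$ divides $n$.
\end{thm}

To prove these theorems, we use the following construction from Section 2 of \cite{A}; see also Section 3 of \cite{Wo}. Take a periodic path for $\psi$, and let $W_i$ be the support of the move from $P_i$ to $P_{i+1}$. The infinite cyclic cover $S\times\R$ of the mapping torus of $\psi$ is built by stacking copies of $W_i\times[0,1]$, in order, with the vertical boundary collapsed over the curves of $P_i$. During the time that a curve belongs to the path, it is a single level circle in this space. In the same way each pair of pants is a single surface.

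The circles project to a link $L$ in the mapping torus, with one component for each of $\beta_0,\dots,\beta_{m-1}$. Let $X$ be the exterior of $L$. The pairs of pants project to disjoint, properly embedded surfaces in $X$, which we call \textit{faces}. They cut $X$ into \textit{blocks}, homeomorphic to $W_i\times[0,1]$ for $0\leq i<m$. The blocks are assembled from regular ideal octahedra, so the interior of $X$ is hyperbolic (\cite{A}).

The boundary circles of the faces cut each torus $\tau\subset\p X$ into annuli. Let $\lambda_\tau$ be their common slope. Choose a curve $\mu_\tau\subset\tau$ meeting each of these circles once, and take it to be the meridian when $\tau$ surrounds a component of $L$. Orient the two curves so that $(\lambda_\tau,\mu_\tau)$ is a positive basis for the boundary orientation of $\tau$.

Filling along $\mu_\tau+N\lambda_\tau$ amounts to cutting along a level surface and regluing by the $N$th power of a Dehn twist. So, with the appropriate convention for the sign of twists, $M$ is obtained from $X$ by filling the torus around $\beta_i$ along $\mu_\tau+N_i\lambda_\tau$, for each $i$. In the fiber of $M$, the curves of $P_i$ become those of
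\begin{equation}\label{Q}
Q_i=T_{\beta_0}^{N_0}\cdots T_{\beta_{i-1}}^{N_{i-1}}(P_i),\qquad 0\leq i\leq m .
\end{equation}

An essential surface in $M_n$ gives an action of $\pi_1M_n$ on a tree. We shall show that every curve of every $Q_i$ fixes a point of this tree, and that rigidity then forces $\pi_1S$ to fix a point.

\section{Background on trees and 3-manifolds}

Trees are simplicial, with edges of length one, and actions have no inversions. An isometry $g$ of a tree $T$ has a translation length $\ell(g)$. It is \textit{elliptic} if $\ell(g)=0$, and \textit{hyperbolic} otherwise. Let $C_g$ be its fixed subtree or its axis. We need these standard facts (see \cite{Se}, \cite{CM}).

\begin{lem}\label{trees}
(a) For $p\in T$, we have $d(p,gp)=\ell(g)+2d(p,C_g)$.\\
(b) If $C_g\cap C_h=\emptyset$, then $\ell(gh)=\ell(g)+\ell(h)+2d(C_g,C_h)$.\\
(c) Finitely many subtrees which meet pairwise have a common point.\\
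(d) A group with a finite orbit in $T$ has a fixed point.\qed
\end{lem}

The link with surfaces is the following (see \cite{Sh}).

\begin{thm}\label{dual}
Let $V$ be an irreducible 3-manifold. If $\Sigma\subset V$ is an essential surface, then $\pi_1V$ acts on the tree dual to $\Sigma$ without a fixed point. The edge stabilizers are the conjugates of $\pi_1\Sigma$, and each peripheral subgroup has a fixed point. Conversely, if $\pi_1V$ acts on a tree without a fixed point, and each peripheral subgroup has a fixed point, then $V$ is large.\qed
\end{thm}

The next result is used only for Theorem \ref{sphere}. Part (a) follows from \cite{Bo} and \cite{Ca}, since virtual fibers in a cusped manifold have free fundamental group. Part (b) is in \cite{SS}.

\begin{thm}\label{finite}
Let $\Sigma$ be an essential surface in a cusped hyperbolic 3-manifold $V$ of finite volume.\\
(a) The group $\pi_1\Sigma$ is geometrically finite.\\
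(b) If a loxodromic element $g\in\pi_1V$ has a fixed point in the limit set of $\pi_1\Sigma$, then a non-zero power of $g$ lies in $\pi_1\Sigma$.\qed
\end{thm}

\section{Rigid paths}

Let $W$ be the support of an elementary move which replaces $\beta$ by $\beta'$. If $W$ is a one-holed torus, then $\pi_1W=\langle x,y\rangle$, where $x$, $y$ and $[x,y]$ represent $\beta$, $\beta'$ and $\p W$. If $W$ is a four-holed sphere, then $\pi_1W=\langle g_1,g_2,g_3,g_4\mid g_1g_2g_3g_4\rangle$. Here the $g_i$ represent the boundary components, and $g_1g_2$ and $g_2g_3$ represent $\beta$ and $\beta'$, in some order. We call these generators \textit{standard}.

\begin{lem}\label{generate}
Let $\gamma$ be a component of $\p W$. Let $Y$ and $Y'$ be the pairs of pants containing $\gamma$ in $W$ cut along $\beta$ and along $\beta'$. Then $\pi_1Y$ and $\pi_1Y'$, based on $\gamma$, generate $\pi_1W$.
\end{lem}

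\begin{proof}
For the torus the two subgroups are $\langle x,yxy^{-1}\rangle$ and $\langle xyx^{-1},y\rangle$. For the sphere, with $\gamma$ represented by $g_4$, they are $\langle g_1g_2,g_3\rangle$ and $\langle g_1,g_2g_3\rangle$.
\end{proof}

\begin{lem}\label{block}
Suppose $\pi_1W$ acts on a tree, and that $\beta$, $\beta'$ and the components of $\p W$ have translation length at most $r$. Then some point is moved at most $3r$ by each standard generator. In particular, if $r=0$ then $\pi_1W$ has a fixed point.
\end{lem}

\begin{proof}
Let $W$ be a one-holed torus. We are done if $C_x$ meets $C_y$, so suppose they are at distance $\delta>0$. Then $C_x$ and $yC_x$ are at distance $2\delta+\ell(y)$. Lemma \ref{trees}(b), applied to $x$ and $yx^{-1}y^{-1}$, gives $r\geq\ell([x,y])\geq 4\delta$. The point of $C_x$ nearest to $C_y$ is then moved at most $3r/2$ by $x$ and by $y$.

Let $W$ be a four-holed sphere. The points moved at most $r$ by $g_i$ form a subtree $U_i$, namely the closed $\frac12(r-\ell(g_i))$-neighborhood of $C_{g_i}$. With indices modulo $4$, each product $g_ig_{i+1}$ represents $\beta$ or $\beta'$. So Lemma \ref{trees}(b) shows that $U_i$ meets $U_{i+1}$.

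If $U_1$ meets $U_3$, then $U_1\cap U_2\cap U_3\neq\emptyset$ by Lemma \ref{trees}(c). If not, then $U_2$ and $U_4$ both contain the shortest segment from $U_1$ to $U_3$, so $U_1\cap U_2\cap U_4\neq\emptyset$. In either case three of the generators move some point at most $r$. The fourth moves it at most $3r$.
\end{proof}

\begin{pro}\label{helly}
Suppose $\pi_1S$ acts on a tree, and that the components of $\p S$ and all curves in some rigid path are elliptic. Then $\pi_1S$ has a fixed point.
\end{pro}

\begin{proof}
If $\xi(S)=1$, this is Lemma \ref{block}. Otherwise, use the notation of Definition \ref{rigid}, and put the base point on $\gamma$. By induction, the groups
\[
\pi_1R=\langle\pi_1Z,\pi_1Y\rangle\quad\textrm{and}\quad\pi_1R'=\langle\pi_1Z,\pi_1Y'\rangle
\]
have fixed points. By Lemma \ref{block}, so does $\pi_1W$, which contains $\pi_1Y$ and $\pi_1Y'$. Hence the fixed subtrees of $\pi_1Z$, $\pi_1Y$ and $\pi_1Y'$ meet pairwise, and so they have a common point. These three groups generate $\pi_1S$, by Lemma \ref{generate}.
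\end{proof}

\begin{lem}\label{twisted}
Let $P_0,\dots,P_m$ be rigid, and let $\sigma_i$ be any product of Dehn twists about curves of $P_i$. Set $f_i=\sigma_0\cdots\sigma_{i-1}$. Then the path $f_0P_0,\dots,f_mP_m$ is rigid. In particular, the path (\ref{Q}) is rigid.
\end{lem}

\begin{proof}
Since $\sigma_i$ fixes $P_i$, the pair $(f_iP_i,f_{i+1}P_{i+1})$ is the image of $(P_i,P_{i+1})$ under $f_{i+1}$. So the new sequence is a path, and this settles the case $\xi(S)=1$.

Otherwise, take $h\leq i<k$ as in Definition \ref{rigid}. Condition 1 holds for the new path, with support $f_{i+1}W$. The maps $\sigma_h,\dots,\sigma_i$ preserve $\beta$ and $R$. On $R$ they act, up to boundary twists, as products of twists about the curves of the induced path. So $f_hP_h,\dots,f_iP_i$ all contain $f_{i+1}\beta$, and by induction they induce a rigid path in $f_hR=f_{i+1}R$. This is Condition 2, and Condition 3 is proved in the same way.
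\end{proof}

\section{Proof that the twisting curves are elliptic}

In this section the periodic path need not be rigid.

Let $g$ be a hyperbolic isometry of a tree, and orient its axis in the direction of translation. For points $p$ and $q$, let $D_g(p,q)$ be $\ell(g)$ times the signed distance from the projection of $p$ on the axis to the projection of $q$. If $g$ is elliptic, set $D_g=0$. For any isometry $h$, we have
\[
D_g(p,q)+D_g(q,r)=D_g(p,r),\qquad |D_g(p,q)|\leq\ell(g)\,d(p,q),
\]
\[
D_{hgh^{-1}}(hp,hq)=D_g(p,q)=D_{g^{-1}}(q,p).
\]
The point of the next lemma is that its bound does not depend on $d(p,q)$.

\begin{lem}\label{pants}
Suppose $a_1a_2a_3=1$, and that each $a_i$ moves both $p$ and $q$ a distance at most $\rho$. Then $\left|\sum_iD_{a_i}(p,q)\right|\leq 21\rho^2$.
\end{lem}

\begin{proof}
Let $d=d(p,q)$. If $d\leq 7\rho$, then each term has absolute value at most $7\rho^2$. So assume $d>7\rho$.

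Let $p_i$ and $q_i$ be the projections of $p$ and $q$ to $C_{a_i}$. They lie within $\rho/2$ of $p$ and $q$. Hence $[p_i,q_i]$ is a subsegment of $[p,q]$ of length at least $d-\rho$. Along it, $a_i$ translates toward $q$ by a signed amount $t_i=\pm\ell(a_i)$, and $D_{a_i}(p,q)=t_i\,d(p_i,q_i)$.

All three subsegments contain the points of $[p,q]$ within $3\rho$ of its midpoint. Applying $a_3$, $a_2$ and $a_1$ in turn to the midpoint therefore moves it along $[p,q]$ by $t_3$, $t_2$ and $t_1$. So $t_1+t_2+t_3=0$, and
\[
\Big|\sum_iD_{a_i}(p,q)\Big|=\Big|\sum_it_i\big(d(p_i,q_i)-d\big)\Big|\leq 3\rho^2 .\qedhere
\]
\end{proof}

Let $X_n$ be the $n$-fold cyclic cover of $X$ determined by the fibration. Blocks and faces lift homeomorphically to $X_n$. For a torus $\tau\subset\p X_n$, let $k_\tau$ be the degree with which it covers its image. Let $\lambda_\tau$ and $\mu_\tau$ be components of the pre-images of the curves chosen in $\p X$. They form a positive basis, and $\mu_\tau$ meets each boundary circle of a face in $\tau$ once. If $\tau$ lies over a component of $L$, then $k_\tau=1$.

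Suppose $\pi_1X_n$ acts on a tree $T$, and set $x_\tau=\ell(\lambda_\tau)$. If $x_\tau>0$, then $\mu_\tau$ acts on the axis of $\lambda_\tau$ as a translation, since the two elements commute. Let $s_\tau$ be its signed length, measured in the direction of $\lambda_\tau$. If $x_\tau=0$, set $s_\tau=0$.

\begin{pro}\label{energy}
There is a constant $C$, depending only on $X$ and the curves $\mu_\tau\subset\p X$, such that for every $n$ and every action of $\pi_1X_n$ on a tree,
\[
\Big|\sum_\tau x_\tau s_\tau\Big|\leq C\sum_\tau k_\tau x_\tau^2 .
\]
\end{pro}

\begin{proof}
All implied constants below depend only on data in $X$. For a block $B$ of $X_n$, let $r_B$ be the largest $x_\tau$ among the tori meeting $B$. The boundary curves of the corresponding support $W$, and the two curves of the move, all have translation length at most $r_B$.

Call the points where the curves $\mu_\tau$ meet the faces \textit{marked points}. For each block of $X$, fix a base point, standard generators, and a path from the base point to each of its marked points. Lift these choices to $X_n$.

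For each block $B$ of $X_n$, choose a lift $\tilde B$ to the universal cover, and a lift of its base point. Let $p_B\in T$ be the point given by Lemma \ref{block}. Send the endpoints of the lifted paths to $p_B$, and extend equivariantly. This defines a map $f_{\tilde B}$ from the marked points of each lifted block to $T$. It has the following property.

\smallskip
$(*)$ Fix a path between marked points in a block of $X$. For any lift of it to a lifted block $\tilde B$ over $B$, the images of its endpoints under $f_{\tilde B}$ are at distance $O(r_B)$.
\smallskip

Indeed, the two images differ by a fixed word in the standard generators. We shall apply $(*)$ to only finitely many paths.

Now fix $\tau$, and lift $\mu_\tau$ to a path in the universal cover. This path alternately runs through a lifted block and crosses a lifted face. Let $\lambda$ and $\mu$ be the covering translations corresponding to $\lambda_\tau$ and $\mu_\tau$. For every $p\in T$ we have $D_\lambda(p,\mu p)=x_\tau s_\tau$. So, by additivity, $x_\tau s_\tau$ is a sum of terms of two kinds.

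Each arc in a block $B$ gives a term which is $O(x_\tau r_B)=O(r_B^2)$, by $(*)$. Each crossing of a face at a marked point $z$, from $\tilde B$ to $\tilde B'$, gives a term
\[
D_\lambda\big(f_{\tilde B}(z),f_{\tilde B'}(z)\big).
\]
By equivariance, this term does not depend on the lift of the marked point.

We sum over $\tau$, and group the crossing terms by faces. Let $Y$ be a face, co-oriented from the block $B$ to the block $B'$. Orient $Y$ so that its orientation followed by its co-orientation gives the orientation of $X_n$. Then along each component of $\p Y$, the direction of $\p Y$ followed by the co-orientation gives the boundary orientation of $\p X_n$. So at each marked point of $Y$, the directions of $\lambda_\tau$ and $\mu_\tau$ either both agree with these two directions, or both disagree. Since $D_{g^{-1}}(q,p)=D_g(p,q)$, the three crossing terms of $Y$ add up, in either case, to
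\[
E(Y)=\sum_{i=1}^3D_{a_i}\big(f_{\tilde B}(z_i),f_{\tilde B'}(z_i)\big).
\]
Here $a_1,a_2,a_3$ represent the oriented components of $\p Y$, with $a_1a_2a_3=1$, and $z_i$ is a marked point on the boundary line of the lifted face stabilized by $a_i$. We make these choices once for each face of $X$.

Put $p=f_{\tilde B}(z_1)$ and $q=f_{\tilde B'}(z_1)$. By $(*)$, there is a number $\rho=O(r_B+r_{B'})$ such that each $a_i$ moves $p$ and $q$ at most $\rho$, and such that $f_{\tilde B}(z_i)$ and $f_{\tilde B'}(z_i)$ lie within $\rho$ of $p$ and $q$ respectively. Therefore
\[
E(Y)=\sum_iD_{a_i}(p,q)+O(\rho^2)=O(r_B^2+r_{B'}^2),
\]
by Lemma \ref{pants}.

Each block contains a bounded number of faces and of arcs of the $\mu_\tau$. Thus $\sum_\tau x_\tau s_\tau=O\big(\sum_Br_B^2\big)$. Finally, $\tau$ meets $O(k_\tau)$ blocks, so $\sum_Br_B^2=O\big(\sum_\tau k_\tau x_\tau^2\big)$.
\end{proof}

\begin{cor}\label{elliptic}
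Let $\pi_1X_n$ act on a tree. Suppose that for each $\tau$, either $\lambda_\tau$ is elliptic, or some element $p\mu_\tau+q\lambda_\tau$ with $p>0$ and $q/p>Ck_\tau$ acts trivially. Then every $\lambda_\tau$ is elliptic. The same holds if the inequality is $q/p<-Ck_\tau$ throughout.
\end{cor}

\begin{proof}
If $x_\tau>0$, then $ps_\tau+qx_\tau=0$, and so $x_\tau s_\tau=-(q/p)x_\tau^2$. These terms all have the same sign, and each exceeds $Ck_\tau x_\tau^2$ in absolute value. If there are any, this contradicts Proposition \ref{energy}.
\end{proof}

\section{Proof of Theorem \ref{cyclic} and Theorem \ref{surgery}}

\begin{proof}[Proof of Theorem \ref{cyclic}]
Let $C$ be the constant of Proposition \ref{energy}. Suppose $\Sigma\subset M_n$ is an essential surface, and let $G=\pi_1M_n$ act on its dual tree $T$. The manifold $M_n$ is a filling of $X_n$, so $\pi_1X_n$ acts on $T$ as well.

On each filled torus, the element $\mu_\tau+N_i\lambda_\tau$ acts trivially and $k_\tau=1$. On each unfilled torus, $\lambda_\tau$ is elliptic by Theorem \ref{dual}. So Corollary \ref{elliptic} shows that every $\lambda_\tau$ is elliptic. In particular, so are the components of $\p S$ and all curves of the path (\ref{Q}). By Lemma \ref{twisted} and Proposition \ref{helly}, the fixed subtree $T_0$ of $\pi_1S$ is non-empty. Since $\pi_1S$ is normal, $G/\pi_1S\cong\Z$ acts on $T_0$, and this action has no fixed point.

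Suppose $\p S\neq\emptyset$. A peripheral subgroup of $G$ fixes a point of $T$, and hence fixes the nearest point of $T_0$. Its image in $\Z$ has finite index. So $\Z$ has a finite orbit in $T_0$, and therefore a fixed point. This contradiction proves (a).

Suppose $S$ is closed. The subtree $T_0$ is not a single point, so it contains an edge. Thus $\pi_1S\subset\pi_1\Sigma$. Both are closed surface groups, so the index is finite. Since $\pi_1\Sigma/\pi_1S$ embeds in $\Z$, the two groups are equal. Then $\Sigma$ is isotopic to the fiber by Waldhausen's theorem (\cite{Wa}, Corollary 5.5). This proves (b).

If $\phi$ were periodic or reducible, some power of it would preserve an essential, non-peripheral curve together with its orientation. Then some $M_n$ would contain an essential torus, contrary to (a) or (b). So $\phi$ is pseudo-Anosov.
\end{proof}

\begin{proof}[Proof of Corollary \ref{genus}]
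Apply Lemma \ref{exist} and Theorem \ref{cyclic} to a surface of genus $g$ with one boundary component, or with none. The resulting manifolds are fillings of the hyperbolic manifold $X$. By Thurston's Dehn filling theorem, as the $N_i$ tend to infinity they are hyperbolic and take infinitely many volumes.

A knot manifold with $b_1\geq 2$ has a non-zero cohomology class vanishing on its boundary. It therefore contains a closed, non-separating, incompressible surface. So our knot manifolds have $b_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surgery}]
Let $(\lambda,\mu)$ be the chosen basis on $\p M$, and let $\alpha=p\mu+q\lambda$, with $p>0$ and $q/p>C$. These slopes form an interval of the required kind.

The torus $\tau=\p M_n$ has $k_\tau=n$, and the lifted slope is proportional to $p\mu_\tau+nq\lambda_\tau$. So Corollary \ref{elliptic} applies to every action of $\pi_1M_n(\alpha)$ on a tree. As before, the image of $\pi_1S$ has a non-empty fixed subtree. This image is normal, and the quotient is finite because $p\neq 0$. Hence the whole group has a fixed point.
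\end{proof}

\section{The knots $K_N$}\label{knots}

Let $F$ be the Seifert surface of the trefoil made from two disks and three half-twisted bands, and let $e_0,e_1,e_2$ be the co-cores of the bands. The trefoil exterior $E$ is the mapping torus of a homeomorphism $h$ of $F$ of order six. This homeomorphism exchanges the disks, permutes the $e_j$ cyclically, and rotates $\p F$ by a sixth of a turn. A meridian $\nu\subset\p E$ meets a regular Seifert fiber once. So, relative to the suspension flow of $h$, it advances a sixth of a turn along $\p F$ in unit time.

Let $DE$ be the double of $E$. The exterior of the square knot is the exterior of $\nu$ in $DE$. Its fiber $S$ is the double $DF$ with one disk removed. The doubles $\hat e_0,\hat e_1,\hat e_2$ of the arcs cut $DF$ into two pairs of pants.

In the infinite cyclic cover $DF\times\R$, the pre-image of $\nu$ is a puncture moving along the doubling circle. We arrange that it crosses $\hat e_j$ at each integer time $j$, with the indices of $\hat e_j$ taken modulo $3$. At time $j$, let $c_j$ and $c_{j+3}$ be the parallel copies of $\hat e_j$ just ahead of the puncture and just behind it. The notation is consistent, since the puncture next meets $\hat e_j$ at time $j+3$.

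Then $P_j=\{c_j,c_{j+1},c_{j+2},c_{j+3}\}$ is a pants decomposition of $S$. Its pairs of pants are $A_j$, $Y_j$ and $Y_{j+1}$, where
\[
\p A_j=c_j\cup c_{j+3}\cup\p S,\qquad \p Y_j=c_j\cup c_{j+1}\cup c_{j+2}.
\]
Between times $j$ and $j+1$, the puncture crosses a pair of pants along an embedded arc joining two different boundary components. So $c_j$ meets $c_{j+4}$ twice, and $P_{j+1}$ is obtained from $P_j$ by an elementary move with support $W_j=A_j\cup Y_j$. The corresponding block has lower faces $A_j$ and $Y_j$, and upper faces $A_{j+1}$ and $Y_{j+2}$.

This is a periodic path for the monodromy of the square knot, with $m=1$. The link $L$ has one component $c$, which is the double of one of the arcs $e_j$.

\begin{lem}\label{unknot}
The curve $c$ is unknotted in $S^3$, and the fiber induces the zero framing on it.
\end{lem}

\begin{proof}
The decomposing sphere of the square knot meets $c$ in two points. So $c$ is the connected sum of a knot and its mirror image, where the knot is formed by $e_j$ and an arc of $\p F$. This knot is isotopic in $F$ to a curve running once over each of the other two bands. That curve is the core of a Hopf band, and so is unknotted.

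Reflection in the decomposing sphere preserves both $c$ and the fiber containing it. Hence the framing equals its own negative.
\end{proof}

Filling the torus around $c$ along $\mu+N\lambda$ therefore gives the exterior of a fibered knot $K_N\subset S^3$ of genus two. This operation is a Stallings twist (\cite{St}). Since $X$ is hyperbolic, so is $K_N$ when $|N|$ is large.

\section{Proof of Theorem \ref{sphere}}

Let $M$ be the exterior of $K_N$. We assume that $M$ is hyperbolic and that $|N|>C$, where $C$ is the constant of Proposition \ref{energy}. The finite covers of a large hyperbolic manifold are large.

\begin{lem}\label{three}
If $3$ divides $n$, then $M_n$ is large.
\end{lem}

\begin{proof}
The folding map $DE\to E$ sends $c$ to a null-homotopic loop. So it induces a surjection $\pi_1M\to\pi_1E$, which respects the peripheral subgroups and the maps to $\Z$. The 3-fold cyclic cover of $E$ is Seifert fibered over a disk with three cone points of order two, and hence contains an essential torus. Pulling back the action on its dual tree, we see from Theorem \ref{dual} that $M_3$ is large.
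\end{proof}

For the rest of the section, suppose that $n$ is prime to $3$ and that $M_n$ contains an essential surface $\Sigma$. Passing to a double cover if necessary, we may assume that $n$ is even. Let $G=\pi_1M_n$ act on the tree $T$ dual to $\Sigma$. We shall show that $G$ has a fixed point, contrary to Theorem \ref{dual}.

From now on, blocks and faces are components of pre-images in the universal cover of $M_n$. Each has a \textit{type} $W_j$, $A_j$ or $Y_j$, with $j$ taken modulo $n$. A face of type $A_j$ separates blocks of types $W_{j-1}$ and $W_j$. A face of type $Y_j$ separates blocks of types $W_{j-2}$ and $W_j$.

By Corollary \ref{elliptic} and Lemma \ref{block}, the stabilizer $G_B$ of each block $B$ has a non-empty fixed subtree $T_B$. A \textit{position} is a $G$-equivariant choice of vertices $p(B)\in T_B$. Given a position, each face determines the segment joining the vertices of its two blocks. The stabilizer of the face fixes this segment. Let $a_j$ and $y_j$ be the lengths of the segments for faces of types $A_j$ and $Y_j$. These sequences have period $n$.

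Two faces of $B$ are \textit{adjacent} if they border a common strip of $\p B$ lying over $\p X_n$. In that case their stabilizers generate $G_B$. For an upper face and a lower face this is Lemma \ref{generate}, and for two faces on the same side it is van Kampen's theorem. So we have:

\smallskip
$(\dagger)$ If the segments of two adjacent faces of $B$ begin at $p(B)$ with the same edge, then $G_B$ fixes that edge.
\smallskip

Call a position \textit{normal} if, for each block $B$ of type $W_j$, the vertex $p(B)$ is the point of $T_B$ nearest to $p(B^-)$. Here $B^-$ is a neighbor of $B$ across a face of type $Y_j$. The choice of $B^-$ does not matter, since any two choices differ by an element of $G_B$.

A \textit{chain} is a sequence of blocks $B_j$ of type $W_j$, with $j$ running over the integers of one parity, in which consecutive blocks share a $Y$-face. We also require an element $g\in G$ with $gB_j=B_{j+n}$ for all $j$. Every block lies in a chain.

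\begin{lem}\label{normal}
There is a normal position.
\end{lem}

\begin{proof}
We treat the even indices; the odd ones are treated separately in the same way. Take a chain $(B_j)$ with its element $g$. Let $\Psi:T_{B_0}\to T_{B_0}$ be the composition of the nearest point projections to $T_{B_2},T_{B_4},\dots,T_{B_n}$, followed by $g^{-1}$. It is enough to find a vertex fixed by $\Psi$.

Let $I=T_{B_0}\cap T_{B_2}\cap\dots\cap T_{B_n}$. The projection of one subtree to another is their intersection, or else a single vertex. So if $I\cap gI\cap\dots\cap g^{k-1}I$ is empty for some $k$, then $\Psi^k$ is constant, and its value is fixed by $\Psi$.

Otherwise $I$ meets $g^kI$ for all $k$. If $g$ is elliptic, then $I$ contains a vertex fixed by $g$, and $\Psi$ fixes this vertex.

If $g$ is hyperbolic on $T$, then $I$ contains a ray in its axis. We show that this is impossible. Let $e$ be an edge of the ray, and let $u\in G_{B_0}$ be loxodromic. After replacing $g$ by $g^{-1}$ if necessary, $u$ fixes $g^ke$ for all $k\geq 0$. So all the elements $g^{-k}ug^k$ lie in the stabilizer of $e$, which is a conjugate of $\pi_1\Sigma$. Peripheral elements are elliptic on $T$, so $g$ is loxodromic. Letting $k$ tend to infinity, we see that a fixed point of $g$ lies in the limit set of the stabilizer of $e$. By Theorem \ref{finite}, a non-zero power of $g$ fixes $e$, which is a contradiction.
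\end{proof}

A meridian of the filling solid torus around $c_j$ lifts to a closed loop which crosses five faces. Their segments form a closed \textit{pentagon} in $T$. In cyclic order, its sides $1,\dots,5$ have types
\[
A_{j-3},\quad Y_{j-1},\quad A_j,\quad Y_j,\quad Y_{j-2}.
\]
The corners $12$, $23$, $34$, $45$ and $51$ lie in blocks of types $W_{j-3}$, $W_{j-1}$, $W_j$, $W_{j-2}$ and $W_{j-4}$ respectively.

\begin{lem}\label{flux}
In any normal position, all the $y_j$ are zero and all the $a_j$ are equal.
\end{lem}

\begin{proof}
Consider the pentagon around $c_j$. Each of the corners $23$, $34$ and $45$ involves the lower $Y$-face of its block. By normality and $(\dagger)$, the two sides at such a corner have no edge in common.

Each edge of $T$ lies on an even number of sides. It cannot lie on four, since any four sides include one of these three pairs. So if $m_{ik}$ is the number of edges lying on sides $i$ and $k$, then
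\[
\begin{array}{ll}
a_{j-3}=m_{12}+m_{13}+m_{14}+m_{15},\qquad & y_{j-1}=m_{12}+m_{24}+m_{25},\\
a_j=m_{13}+m_{35}, & y_j=m_{14}+m_{24},\\
 & y_{j-2}=m_{15}+m_{25}+m_{35}.
\end{array}
\]
Two edges of a tree divide it into only three parts. So the pairs of sides belonging to two edges cannot be linked in the cyclic order, and
\begin{equation}\label{cross}
m_{13}m_{24}=m_{14}m_{25}=m_{14}m_{35}=m_{24}m_{35}=0 .
\end{equation}

Write $t_+=\max(t,0)$, and set
\[
u_j=a_j+(y_j-y_{j-1})_+,\quad v_j=a_{j-1}+\min(y_j,y_{j-1}),\quad w_j=a_{j-2}+(y_{j-1}-y_j)_+ .
\]
Then $v_j+w_j=u_{j-1}+v_{j-1}$, since both equal $a_{j-1}+a_{j-2}+y_{j-1}$. So the change in $u+v+w$ from $j-1$ to $j$ is
\[
\Delta_j=u_j-w_{j-1}=m_{35}-m_{12}-m_{14}-m_{15}+(y_j-y_{j-1})_+-(y_{j-2}-y_{j-1})_+ .
\]

Suppose $y_j>0$. Then $m_{35}=0$ by (\ref{cross}), and $(y_j-y_{j-1})_+\leq m_{14}$. Hence $\Delta_j\leq -m_{12}-m_{15}$.

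Suppose $y_j=0$. Then $m_{14}=m_{24}=0$, and $y_{j-2}-y_{j-1}=m_{15}+m_{35}-m_{12}$. Hence $\Delta_j\leq 0$, with strict inequality if $y_{j-2}<y_{j-1}$.

The $\Delta_j$ sum to zero over a period, so they all vanish. We conclude:\\
(i) If $y_j>0$, then $m_{12}=m_{15}=m_{35}=0$. Using $m_{14}m_{25}=0$, we get
\[
\min(y_j,y_{j-1})=m_{24}=y_{j-1}-y_{j-2}.
\]
(ii) If $y_j=0$, then $y_{j-2}\geq y_{j-1}$.

In both cases $\min(y_j,y_{j-1})=(y_{j-1}-y_{j-2})_+$, which says that $v_j=u_{j-1}$. Therefore
\[
v_j=u_{j-1},\qquad w_j=v_{j-1},\qquad u_j=w_{j-1},
\]
and these sequences have period $3$. They also have period $n$. Since $n$ is prime to $3$, all the $u_j$, $v_j$ and $w_j$ equal one constant.

Suppose the $y_j$ are not all zero. Choose $j$ with $y_{j-1}$ maximal. We may assume that $y_j>0$, since otherwise (ii) allows us to replace $j$ by $j-1$. By (i) we have $m_{24}>0$, so $a_j=0$ by (\ref{cross}). Then $u_j=0$ while $v_j>0$, which is a contradiction. So all the $y_j$ vanish, and $a_j=u_j$ is constant.
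\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
By Lemma \ref{three}, it remains to show that $G$ has a fixed point.

By Lemmas \ref{normal} and \ref{flux}, there are positions with all $y_j=0$. Any such position is normal, so its $a_j$ have a common value $a$. Choose one with $a$ minimal. In it, sides $1$ and $3$ of each pentagon are the same segment. If $a=0$, then all the vertices $p(B)$ coincide, and $G$ fixes this vertex. So suppose $a>0$.

A plane covering $\p M_n$ meets a sequence of blocks, joined across $A$-faces. Their segments form a path in $T$ which is shifted along itself by a peripheral element. This element is elliptic, so the path is not a geodesic. Hence there is a block $B_j$, of type $W_j$, at which adjacent faces of types $A_j$ and $A_{j+1}$ begin with the same edge $e$. By $(\dagger)$, the group $G_{B_j}$ fixes $e$. So all $A$-faces of $B_j$ begin with $e$.

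Take a chain $(B_i)$ through $B_j$, with its element $g$. All blocks of the chain have the same vertex.

\medskip
\noindent\textit{Claim:} For each $i\geq j$ in the chain, $G_{B_i}$ fixes $e$. Moreover, if $k\in\{i,i+1\}$ and $k\not\equiv j+2\pmod 3$, then the faces of $B_i$ of type $A_k$ begin with $e$.

\medskip
\noindent\textit{Proof of Claim:} This holds for $i=j$. Assume it up to $i$, and let $Y$ be the face between $B_i$ and $B_{i+2}$. At least one $k\in\{i+2,i+3\}$ satisfies $k\not\equiv j+2\pmod 3$. For any such $k$, consider the pentagon around a boundary line of $Y$ of type $c_k$.

Side $3$ comes from a face $A$ of $B_{i+2}$, of type $A_k$ and adjacent to $Y$. Side $1$ comes from a face of type $A_{k-3}$. If $k=i+3$, this is a face of $B_i$. If $k=i+2$, then $i>j$, and it is a face of a $G_{B_i}$-translate of $B_{i-2}$. In both cases side $1$ begins with $e$, by induction. Hence so does side $3$.

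The stabilizer of $A$ therefore fixes $e$. So does the stabilizer of $Y$, which lies in $G_{B_i}$. These two groups generate $G_{B_{i+2}}$. Thus $G_{B_{i+2}}$ fixes $e$, and all faces of $B_{i+2}$ of type $A_k$ begin with $e$. This proves the Claim.

\medskip
The Claim applies equally to $B_{j+n}=gB_j$ and the edge $ge$, with excluded residue $j+n+2$. Since $n$ is prime to $3$, the two excluded residues are different. Some residue is allowed in both applications, so $ge=e$. Every residue is allowed in at least one, so for $i\geq j+n$ all $A$-faces of $B_i$ begin with $e$.

Now $g$ and all the groups $G_{B_i}$ fix $e$. Move the common vertex of the chain to the other end of $e$, and extend equivariantly to all blocks whose type has the parity of $j$. Each $A$-face belongs to exactly one block of this parity. So the new position has all $y_k=0$ and all $a_k=a-1$. This contradicts the minimality of $a$.
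\end{proof}

\end{document}
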